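\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\newcommand{\Rep}[1]{\mathbf{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CS}{CS}

\title{Stable Two Higgs Pair Heterotic Vacua\\
with Yukawa Alignment to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct slope-stable $SU(4)$ bundles on a $\Z_3\times\Z_3$ quotient of
the Schoen threefold whose observable sector has three families, two Higgs
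pairs and no exotic matter. All four quark/lepton Yukawa matrices have rank
three. There are holomorphic field coordinates in which every term of the
perturbative superpotential, of any dimension, contains a field of the first
Higgs pair. Kaluza-Klein exchange therefore gives the second pair no
independent Yukawa coupling, at any order in the bundle moduli, and the
renormalizable neutral Higgs couplings conserve flavor. The bundles are
deformations of the two Higgs pair bundle of Ambroso, Braun and Ovrut, which
we show to be unstable itself.
\end{abstract}

\section{Introduction}

Holomorphic bundles on non-simply connected Calabi-Yau threefolds lead to
heterotic vacua with the charged spectrum of the MSSM~\cite{BD,exact}, and
often to vacua with additional Higgs pairs~\cite{BHOP}. Additional light
pairs are dangerous. Unless their Yukawa matrices are proportional, the
neutral Higgs bosons mediate flavor-changing processes at tree
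level~\cite{GW,PT}.

Ambroso, Braun and Ovrut~\cite{ABO} proposed a geometric solution. For an
$SU(4)$ extension bundle with two Higgs pairs $(H_1,\bar H_1)$ and
$(H_2,\bar H_2)$, they used the Leray selection rules of~\cite{BHOyuk} to
exclude cubic couplings of matter to the second pair. The same rules gave
mass matrices of rank two. The rules do not constrain Kaluza-Klein exchange,
which was expected to produce operators $\phi\,QH_2u/M_c$ with arbitrary
flavor structure. Here $\phi$ is a bundle modulus and $M_c$ is the
compactification scale. By assuming that the accompanying $\mu$-terms are
generic and of electroweak size, the induced Yukawa couplings were estimated
to be at most $10^{-7}$.

More is now known about vanishing couplings. On a hypersurface in an ambient
space with $H^3(\cO)=0$, a cubic coupling vanishes if all three zero modes
extend to the ambient space~\cite{BBCL,AGLMS}. Such modes are said to be of
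type~1. Gray~\cite{Gray} carried this to all orders under the hypothesis that
the relevant ambient obstruction groups $H^2$ vanish. That hypothesis is too
strong for the flavor problem. On an anticanonical hypersurface it makes all
matter and Higgs fields type~1, so that no fermion becomes massive. In
another direction, Chervonyi and Ruehle~\cite{CR} recently obtained full rank
Yukawa matrices and realistic masses in a line bundle model. Its three Higgs
pairs couple through different flavor matrices, and two of them are made
heavy.

In this paper we show that full rank Yukawa matrices, two massless Higgs
pairs and exact alignment can occur together. On the threefold of~\cite{ABO}
we find a family of bundles, of dimension at least seven, with the following
properties.
\begin{itemize}
\item They are slope-stable in an open subcone of the K\"ahler cone.
\item The charged spectrum consists of three families, each with a
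right-handed neutrino, and two Higgs pairs.
\item The up, down, neutrino and charged lepton Yukawa matrices all have rank
three.
\item In suitable holomorphic coordinates, the perturbative superpotential of
the charged fields and bundle moduli obeys
\begin{equation}
W\big|_{H_1=\bar H_1=0}=0
\label{main}
\end{equation}
to all orders in the fields.
\end{itemize}
The couplings estimated at $10^{-7}$ in~\cite{ABO} are thus absent. We also
find that the bundle of~\cite{ABO} admits no hermitian Yang-Mills connection
for any K\"ahler class, so it has to be deformed in any case. As in that
paper, only the observable sector is treated.

The argument runs as follows. In Section~2 we extend the bundle
of~\cite{ABO} to a fourfold in which the covering threefold is an
anticanonical divisor. Every field except $H_1$ and $\bar H_1$ turns out to
be of type~1, and the instability becomes visible. In Section~3 the Yukawa
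couplings are reduced to a pairing on ten points in the plane, and their rank
is computed. In Section~4 we deform the bundle so that it becomes stable while
both Higgs pairs stay massless. Equation~\eqref{main} is proven in Section~5,
by an argument which allows non-zero ambient obstruction groups. Section~6
gives the consequences for neutral currents and states what is not covered.

\section{The Two Higgs Pair Bundle}

\subsection{The Calabi-Yau Threefold}

Let $\omega=e^{2\pi i/3}$, and take indices modulo three. The threefold
of~\cite{BOPR,ABO} is $X=\Xt/G$, where $G=\Z_3\times\Z_3$ and
$\Xt=B_1\times_{\PP^1}B_2$. The rational elliptic surfaces
$B_1,B_2\subset\PP^2\times\PP^1$ can be written as
\begin{equation}
\begin{aligned}
B_1:&\quad z_1\Big(\sum_i x_i^3+3\alpha'x_0x_1x_2\Big)
      +c\,z_0\sum_i\omega^{-i}x_i^3=0,\\
B_2:&\quad z_0\Big(\sum_i y_i^3+3\alpha\,y_0y_1y_2\Big)
      +z_1\sum_i\omega^{i}y_i^3=0 .
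\end{aligned}
\label{pencils}
\end{equation}
We fix the three complex structure moduli at any values for which
$\alpha^3,\alpha'^3\neq0,-1$, $c\ne0$ and the singular fibers of the two
surfaces lie over different points. The generators of $G$ act on the
coordinates by\footnote{Replacing $\omega^i$ by $\omega^{-i}$ in $g_2$ gives
the complex conjugate construction.}
\begin{equation}
\begin{aligned}
g_1:&\quad x_i\mapsto x_{i+1},\quad y_i\mapsto y_{i+1},\quad
      (z_0,z_1)\mapsto(z_0,\omega z_1),\\
g_2:&\quad x_i\mapsto\omega^ix_i,\quad y_i\mapsto\omega^iy_i,\quad
      (z_0,z_1)\mapsto(z_0,z_1).
\end{aligned}
\end{equation}
Define characters by $\chi_a(g_b)=\omega^{\delta_{ab}}$, and put
\begin{equation}
\psi=\chi_1\chi_2,\qquad g=g_1g_2^{-1}.
\end{equation}
Then $g$ generates the kernel of $\psi$. On either plane, each $\Z_3$
subgroup fixes three non-collinear points. These form one $G$-orbit and have
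tangent eigenvalues $\omega,\omega^2$. All other orbits are free. In
particular, the nine base points of each pencil form one orbit.

Let $f$ be the fiber class of $B_i$, with $\cO(f)$ linearized so that $z_0$
is invariant. Let $\cO(k)$ be the pull-back of $\cO_{\PP^2}(k)$. Pulling back
a bundle from $\PP^2$ does not change its cohomology, so $\cO(-1)$ and
$\cO(-2)$ are acyclic, meaning that all their cohomology vanishes. The
Heisenberg extension of $G$ acts on $\cO(k)$. We will often use that a tensor
product of two Heisenberg representations with opposite non-trivial central
characters is a multiple of the regular representation $RG$. The two
hyperplane classes and the fiber class on $\Xt$ are denoted by
$\tau_1,\tau_2$ and $\varphi$.

The bundle of~\cite{ABO} is a non-split equivariant extension
\begin{equation}
0\to V_1\to V\to V_2\to0,\qquad
V_1=\cL\otimes W_1,\quad V_2=\cL^{-1}\otimes W_2,\quad
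\cL=\cO(-\tau_1+\tau_2).
\label{ext}
\end{equation}
Here $W_i$ is a rank two bundle on $B_i$ with trivial determinant, defined by
\begin{gather}
0\to\chi_2^2\,\cO(-f)\to W_1\to\chi_2\,\cO(f)\otimes I_3\to0,\label{W1}\\
0\to\chi_2^2\,\cO(-f)\to W_2\to\chi_2\,\cO(f)\otimes I_6\to0.\label{W2}
\end{gather}
The ideal $I_3$ is that of the three $g_1$-fixed points, which lie on the
smooth fiber $z_1=0$. The ideal $I_6$ is that of the three $g_2$-fixed
points, each doubled along an invariant direction. At the $i$-th coordinate
point it is $(y_{i-1},y_{i+1}^2)$. The equivariant structure on $\cL$ may be
chosen arbitrarily. We begin by finding simpler descriptions of $W_1$ and
$W_2$.

\subsection{The Bundle $W_1$}

Since $H^0(\cO(-f))=H^1(\cO(-f))=0$, the section $z_1$ of
$\cO(f)\otimes I_3$ lifts uniquely to a section $s$ of $W_1$, of character
$\psi$. It can vanish only on the fiber $z_1=0$. It does not vanish on that
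whole fiber, for then $s/z_1$ would map to a non-zero global section of
$I_3$. Its zero scheme $Z$ therefore has length $c_2(W_1)=3$, and is an orbit
of three reduced points. At $p\in Z$, the derivative of $s$ identifies
$T_pB_1$ with $\psi^{-1}W_1|_p$. Taking determinants shows that $\psi$ is
trivial on the stabilizer of $p$. Hence $Z$ is the fixed locus of $g$, and
\begin{equation}
0\to\psi\,\cO\xrightarrow{\,s\,}W_1\to\psi^{-1}I_Z\to0 .
\label{W1new}
\end{equation}
It follows that
\begin{equation}
\begin{gathered}
H^0(W_1)=\psi,\qquad
H^1(W_1)=\psi^{-1}\big(H^0(\cO_Z)/\C\big)=1\oplus\psi,\\
H^1(W_1(k))=\psi^{-1}H^0(\cO_Z(k))\quad(k=-1,-2),\qquad h^0(W_1(2))=9 .
\end{gathered}
\label{cohW1}
\end{equation}
All other cohomology groups of these four twists vanish. The identifications
of $H^1$ commute with multiplication by polynomials in $x$.
Tensoring~\eqref{W1new} with $W_1$ also gives $H^2(\End W_1)=0$.

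\subsection{The Bundle $W_2$}

Let $U$ be the six-dimensional space with basis $a_i,a_i'$. Let $g_1$ raise
the index by one, and let $g_2$ multiply $a_i$ and $a_i'$ by $\omega^{1-i}$.
Consider the space $R\subset U\otimes H^0(\cO(1))$ spanned by
\begin{equation}
\begin{aligned}
R_1&=\sum_i y_{i+1}(a_i-a_i'),&
R_2&=\sum_i\omega^{2i}y_{i+1}(a_i-\omega^2a_i'),\\
R_3&=\sum_i\omega^iy_ia_i',&
R_4&=\sum_i y_i(a_i+\alpha a_i').
\end{aligned}
\end{equation}
In this order, their characters are
\begin{equation}
R=\chi_2^2\oplus\chi_1\chi_2^2\oplus\chi_1^2\chi_2\oplus\chi_2 .
\label{Rchar}
\end{equation}
We now show that there is an equivariant resolution
\begin{equation}
0\to R\otimes\cO(-3)\to U\otimes\cO(-2)\to W_2\to0 .
\label{res}
\end{equation}

First we check that the left map is injective at every point. Write
$\sum_jk_jR_j=\sum_i(f_ia_i+f_i'a_i')$ and $e_i=k_1+\omega^{2i}k_2$. Then
\begin{equation}
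f_i=e_iy_{i+1}+k_4y_i,\qquad
f_i'=-e_{i+1}y_{i+1}+(\omega^ik_3+\alpha k_4)y_i .
\label{bilin}
\end{equation}
Suppose that all six expressions vanish for some $y\ne0$ and $k\neq0$. If
$y_i=0$ and $y_{i+1}\ne0$, the equations with index $i$ give $k_1=k_2=0$, and
those with index $i+1$ give $k_3=k_4=0$. So no $y_i$ vanishes, and the
equations become
\begin{equation}
e_i=-k_4\,y_i/y_{i+1},\qquad
k_4y_{i+1}^3+(\omega^ik_3+\alpha k_4)y_0y_1y_2=0 .
\end{equation}
In particular $k_4\neq0$. Summing the second equation with weights $1$ and
$\omega^{i+1}$ shows that $y$ is a base point of the pencil. Since
$\sum\omega^{2i}e_i=0$, the point also lies on the $G$-invariant cubic curve
$\sum\omega^{2i}y_i^2y_{i+2}=0$. This cubic then contains all nine base
points, so it belongs to the pencil. By~\eqref{pencils} it does not.

The cokernel in~\eqref{res} is therefore a rank two bundle. Its determinant
is equivariantly trivial, because $\det R$ and $\det U$ are. Now put
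$\ell_i=z_0+\omega^iz_1$ and map
\begin{equation}
a_i\mapsto\ell_iy_i^2,\qquad a_i'\mapsto\ell_{i+1}y_{i+1}y_{i+2}.
\end{equation}
This sends $R_1,R_2,R_3$ to zero and $R_4$ to the equation of $B_2$. At most
one $\ell_i$ vanishes at any point, so the common zeros of the six sections
are the coordinate points. Near the $i$-th point they generate
$(y_{i-1},y_{i+1}^2)$, an ideal which contains $\ell_i$ by~\eqref{pencils}.
Hence the cokernel surjects onto $\chi_2\cO(f)\otimes I_6$. The kernel is a
line bundle, equal to $\chi_2^2\cO(-f)$ by taking determinants.

Finally, there is only one non-split equivariant extension~\eqref{W2}.
Indeed, the extension group is dual to $H^1(\cO(f)\otimes I_6)$. This is a
quotient of $H^0(\cO(f)\otimes\cO/I_6)$, which is induced from two distinct
characters of $\langle g_2\rangle$ and so contains no character twice. This
proves~\eqref{res}.

In particular, $W_2$ is pulled back from $\PP^2$. From~\eqref{res} and Serre
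duality we find
\begin{equation}
H^0(W_2(2))=U,\qquad H^1(W_2)=R,\qquad h^1(W_2(-1))=h^1(W_2(-2))=6 .
\label{cohW2}
\end{equation}
All other cohomology groups of $W_2(k)$ with $|k|\le2$ vanish.
Tensoring~\eqref{res} with $W_2$ gives $H^2(\End W_2)=0$. Since $W_2$ has no
sections, it is stable on $\PP^2$ and hence simple.

\subsection{Cohomology on the Fourfold}

The threefold $\Xt$ is the anticanonical divisor $P=z_0z_1'-z_1z_0'=0$ in
\begin{equation}
Y=B_1\times B_2,
\end{equation}
where $z$ and $z'$ are the base coordinates of the two factors. For an
equivariant bundle $E$ on $Y$, the sequence
$0\to K_Y\to\cO_Y\to\cO_{\Xt}\to0$ and Serre duality give the exact sequence
\begin{multline}
H^3(Y,E^*)^*\to H^1(Y,E)\to H^1(\Xt,E)\\
\to H^2(Y,E^*)^*\xrightarrow{\,P\,}H^2(Y,E)\to H^2(\Xt,E).
\label{koszul}
\end{multline}
The bundles $\cL$, $V_1$ and $V_2$ are defined on $Y$. By the K\"unneth
formula, the only cohomology of $V_1\otimes V_2^*$ and of its dual is
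\begin{equation}
\begin{aligned}
H^1(Y,V_1\otimes V_2^*)&=H^1(W_1(-2))\otimes U=RG^{\oplus2},\\
H^1(Y,V_2\otimes V_1^*)&=H^0(W_1(2))\otimes H^1(W_2(-2))=RG^{\oplus6}.
\end{aligned}
\label{offdiag}
\end{equation}
By~\eqref{koszul}, every extension~\eqref{ext} on $\Xt$ is then the
restriction of a unique extension on $Y$. We denote the latter by $V$ as
well.

The cohomology of $V$ and its associated bundles follows from their graded
pieces. Any piece with a factor $\cO(-1)$ or $\cO(-2)$ on one of the surfaces
is acyclic. This applies, for example, to $\wedge^2V_1=\cL^2$ and
$\wedge^2V_2=\cL^{-2}$, so that
\begin{equation}
H^*(Y,\wedge^2V)=H^*(W_1)\otimes H^*(W_2).
\label{wedge}
\end{equation}
The results that we need are
\begin{equation}
\begin{array}{c|ccc}
E&H^0(Y,E)&H^1(Y,E)&H^2(Y,E)\\\hline
V&0&RG^{\oplus3}&0\\
V^*&0&0&0\\
\wedge^2V&0&\psi R&R\oplus\psi R\\
V^*\otimes\cL&\psi&1\oplus\psi&0\\
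V^*\otimes\cL^{-1}&0&R&0
\end{array}
\label{table}
\end{equation}
and $H^2(Y,\End V)=0$. For all of these bundles $H^3$ and $H^4$ vanish. The
last two rows are the cohomology of $V_1^*\otimes\cL=W_1$ and
$V_2^*\otimes\cL^{-1}=W_2$ respectively.

\subsection{Wilson Lines}

We use the Wilson line of~\cite{ABO}, which breaks $Spin(10)$ to
$SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_{B-L}$. It acts on the
doublets in the $\Rep{10}$ by $\chi_1^{\pm1}$ and on the color triplets by
$\psi^{\pm1}$. Since $|G|$ is odd, this action has a unique lift to
$Spin(10)$.\footnote{The characters on the $\Rep{16}$ printed in~\cite{ABO}
are not this lift, as they would not leave $QHu$ invariant. The spectrum is
unaffected.}

By~\eqref{koszul} and~\eqref{table} there are three families and no
anti-families. All matter fields and all bundle moduli are of type~1. Next,
\begin{equation}
\psi R=\chi_1\oplus\chi_1^2\oplus\chi_2^2\oplus\chi_1\chi_2^2 .
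\end{equation}
Neither $R$ nor $\psi R$ contains $\psi^{\pm1}$, so there are no color
triplets. The doublet characters occur once in $H^1(Y,\wedge^2V)$ and once in
$H^2(Y,\wedge^2V)$, in each case as $\psi R_1$ and $\psi R_2$. The first
group gives a Higgs pair of type~1, which we call $(H_2,\bar H_2)$.

The second group gives another pair if the map $P$ in~\eqref{koszul} vanishes
on doublets. This map is the symmetric form $\int_YP\,\eta\wedge\eta'$ on
$H^2(Y,\wedge^2V\otimes K_Y)$. On doublets it has one independent entry,
which we call $\mu$. By~\eqref{wedge}, each term of $\mu$ has a factor
$\int_{B_1}z_j\,\eta_1\wedge\eta_1'$, where
$\eta_1,\eta_1'\in H^1(W_1\otimes K_{B_1})$ both have character $\psi^{-1}$.
Since $g_2$ fixes the anticanonical sections $z_j$ and $\psi^{-2}(g_2)\ne1$,
this factor is zero. Thus $\mu=0$, and there is a second pair
$(H_1,\bar H_1)$. We have recovered the charged spectrum of~\cite{ABO}, and
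found that \emph{$H_1$ and $\bar H_1$ are the only zero modes of the gauge
field which do not extend to $Y$.}

\subsection{An Instability}

The section $s$ gives a non-zero map $\cL\to V_1\subset V$. The fourth row
of~\eqref{table} gives a map $V\to\cL$ which restricts to $s\wedge{}$ on
$V_1$. Hence there are non-zero equivariant maps
\begin{equation}
\psi\,\cL\longrightarrow V\longrightarrow\psi^{-1}\cL
\label{unstable}
\end{equation}
on $\Xt$. If $V$ were polystable, $\cL$ would have degree zero and the first
map would be the inclusion of a direct summand. This is impossible, because
$s$ vanishes over $Z$. We conclude that \emph{no extension~\eqref{ext} is
polystable, for any K\"ahler class.}

This does not conflict with the stability proofs of~\cite{GLS,BHOstab}, which
concern other bundles. The section $s$ exists because the three points of
$I_3$ lie on one fiber. In Section~4 we will deform $V$ so that the second
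map in~\eqref{unstable} survives and the first does not. The rank of the
Yukawa matrices can be computed before doing so.

\section{Cubic Yukawa Terms}

The Yukawa coupling of matter classes $\nu,\nu'$ to a Higgs class $H$ is
$\int_{\Xt}\Omega\wedge\nu\wedge\nu'\wedge H$. Since $\nu$ and $\nu'$ extend
to $Y$, it equals, up to a fixed non-zero constant, the pairing of
\begin{equation}
\nu\wedge\nu'\in H^2(Y,\wedge^2V)=H^1(W_1)\otimes R
\end{equation}
with the image of $H$ in $H^2(Y,\wedge^2V)^*$. This image is zero for $H_2$
and $\bar H_2$, which is the cubic vanishing theorem of~\cite{BBCL,AGLMS}.
For the two members of the first pair it is
\begin{equation}
\varpi\otimes k_1\quad\text{and}\quad\varpi\otimes k_2 .
\label{functionals}
\end{equation}
Here $\varpi$ is the projection of $H^1(W_1)$ onto its $\psi$ component, and
the $k_j\in R^*$ are dual to the $R_j$. We must decide whether the two
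resulting symmetric forms on $H^1(Y,V)$ are non-degenerate.

\subsection{The Extension Class}

For $p\in Z$, let $\xi_p$ be a linear form in $x$ vanishing at the other two
points. Let $1_p\in H^1(W_1)$ be the class of the indicator function of $p$.
By~\eqref{cohW1}, there are closed $(0,1)$-forms $\delta_p$ with values in
$W_1(-2)$ such that
\begin{equation}
[\delta_r\xi_p]=0\quad(r\neq p),\qquad[\delta_p\xi_p^2]=1_p .
\label{delta}
\end{equation}
We take them harmonic for invariant metrics, so that $G$ permutes them up to
scale. By~\eqref{offdiag}, $V$ is the smooth bundle $V_1\oplus V_2$ with
Dolbeault operator
\begin{equation}
\db_V=\db+\epsilon,\qquad
\epsilon(v)=\sum_{p\in Z}\delta_p\,(\sigma_p\wedge v)\quad(v\in V_2),
\qquad\sigma_p\in U .
\end{equation}
An invariant class $\epsilon$ is determined by any one $\sigma_p$, which must
lie in an eigenspace of $g$. The three points correspond to the three
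eigenvalues.

To diagonalize $g$, put $c_{ni}=\omega^{i(i-1)-ni}$ and
\begin{equation}
w_n=\sum_ic_{ni}y_i,\qquad
\hat a_n=\frac13\sum_ic_{ni}^{-1}a_i,\qquad
\hat a'_n=\frac13\sum_ic_{ni}^{-1}a'_i .
\end{equation}
The identity $c_{n,i+1}=\omega^{2i-n}c_{ni}$ shows that $w_n$ has eigenvalue
$\omega^n$, and that $\hat a_n,\hat a_n'$ have eigenvalue $\omega^{-n-1}$. At
one of the three points, therefore, $\sigma_p$ equals
\begin{equation}
\sigma=\epsilon_1\hat a_0+\epsilon_2\hat a_0' .
\end{equation}
We use $(\epsilon_1,\epsilon_2)\ne0$ as coordinates for the extension class.
Using also $\omega^ic_{ni}=c_{n-1,i}$, eq.~\eqref{bilin} gives
$\sum_jk_jR_j=\sum_n(F_n\hat a_n+F_n'\hat a_n')$ with
\begin{equation}
\begin{aligned}
F_n&=(k_4+\omega^nk_2)w_n+\omega^{n-1}k_1w_{n-1},\\
F_n'&=(\alpha k_4-\omega^{n+2}k_2)w_n+(k_3-\omega^{n-1}k_1)w_{n-1}.
\end{aligned}
\label{F}
\end{equation}

\subsection{The Quark/Lepton Fields}

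On the $y$-plane, consider pairs $(\beta,\rho)$, where $\beta$ is a
$(0,1)$-form with values in $W_2(-1)$ and $\rho$ is a smooth section of
$\cO(1)$. Define
\begin{equation}
\cU_p=\frac{\{(\beta,\rho):\ \db\beta=0,\ \db\rho=\sigma_p\wedge\beta\}}
{\{(\db\zeta,\ \sigma_p\wedge\zeta)\}} .
\end{equation}
This is the first hypercohomology of $W_2(-1)\to\cO(1)$. It is an extension
of $H^1(W_2(-1))$ by $H^0(\cO(1))$, and has dimension nine.

Given such a pair, set $\rho_p=\rho$. For $r\ne p$ choose $\rho_r$ with
$\db\rho_r=\sigma_r\wedge\beta$. Then
\begin{equation}
\nu=\xi_p\Big(\beta+\sum_r\delta_r\rho_r\Big)
\end{equation}
is $\db_V$-closed. By~\eqref{delta}, its class depends only on the class of
$(\beta,\rho)$. Comparison with $H^1(V_1)=H^1(W_1(-1))\otimes H^0(\cO(1))$
and $H^1(V_2)=H^0(\cO(1))\otimes H^1(W_2(-1))$ shows that
\begin{equation}
H^1(Y,V)=\bigoplus_{p\in Z}\cU_p .
\label{sum}
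\end{equation}
The group $G$ permutes the summands transitively.

Now take $\nu\in\cU_p$ and $\nu'\in\cU_q$. Since $\cO(-2)$ is acyclic, we can
write $\beta\wedge\beta'=\db\gamma$. Subtracting $\db_V(\xi_p\xi_q\gamma)$
from $\nu\wedge\nu'$ removes its $\wedge^2V_2$ component. By the rank two
identity $(\sigma\wedge v)v'-(\sigma\wedge v')v=-(v\wedge v')\sigma$, the
$V_1\otimes V_2$ component becomes
\begin{equation}
\sum_r\delta_r\xi_p\xi_q\wedge m_r,\qquad
m_r=\rho_r\beta'+\rho_r'\beta+\sigma_r\gamma .
\label{product}
\end{equation}
The same identity shows that each $m_r$ is closed. It follows
from~\eqref{delta} that the product vanishes for $p\ne q$, and equals
$1_p\otimes[m_p]$ for $p=q$. The classes $1_p$ span $H^1(W_1)$ and are
permuted by $G$ up to scale, so $\varpi(1_p)\neq0$. It is therefore enough to
study the forms $k_1([m_p])$ and $k_2([m_p])$ on a single summand. We take
the summand $\cU$ for which $\sigma_p=\sigma$.

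\subsection{Localization on Ten Points}

Since $H^0(W_2(1))=0$, the section $\sigma$ vanishes on no curve. Its zero
scheme $\Gamma\subset\PP^2$ is a local complete intersection of length
$c_2(W_2(2))=10$. The dualizing sheaf $K_\Gamma$ is invertible, and the trace
gives a perfect pairing between $H^0(\cO_\Gamma)$ and $H^0(K_\Gamma)$. The
Koszul resolution
\begin{equation}
0\to\cO(-3)\to W_2(-1)\to\cO(1)\to\cO_\Gamma(1)\to0
\end{equation}
identifies $\cU$, through $(\beta,\rho)\mapsto\rho|_\Gamma$, with the
hyperplane
\begin{equation}
\cU=\{\rho\in H^0(\cO_\Gamma(1)):\ \Tr(\theta\rho)=0\}.
\label{hyper}
\end{equation}
Here $\theta\in\Ext^2(\cO_\Gamma(1),\cO(-3))=H^0(K_\Gamma(-1))$ is the Koszul
class, which generates $K_\Gamma(-1)$ at every point. The restriction of a
smooth section to $\Gamma$ means the holomorphic part of its Taylor series
modulo $I_\Gamma$. This operation is multiplicative.

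Similarly, wedging with $\sigma$ gives an isomorphism
\begin{equation}
R=H^1(W_2)\cong H^1(I_\Gamma(2))=H^0(\cO_\Gamma(2))/H^0(\cO(2)).
\label{Rquot}
\end{equation}
By~\eqref{product}, $\sigma\wedge m_p=\db(\rho\rho')$. Hence $[m_p]$
corresponds to $\rho\rho'|_\Gamma$, up to an overall sign.

To describe the Higgs fields in the same terms, divide~\eqref{res} by
$\sigma$. This gives a resolution of $I_\Gamma(2)$. Applying
$\mathcal{H}om(-,\cO(-3))$ to it, we obtain
\begin{equation}
(U/\sigma)^*\otimes\cO(-1)\to R^*\otimes\cO\to K_\Gamma(-2)\to0 .
\label{dualres}
\end{equation}
By naturality of Serre duality, the map $R^*\to H^0(K_\Gamma(-2))$ is the
transpose of the quotient map in~\eqref{Rquot}. Each $k_j$ is thus a section
of $K_\Gamma(-2)$, and the Yukawa forms are
\begin{equation}
\lambda_j(\rho,\rho')=\Tr(\rho\,\rho'\,k_j),\qquad
\rho,\rho'\in\cU,\quad j=1,2 .
\label{yuk}
\end{equation}

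Suppose that $k_j$ vanishes on $\Gamma$ at exactly one reduced point. On the
ten-dimensional space $H^0(\cO_\Gamma(1))$, the radical of~\eqref{yuk} is the
kernel of multiplication by $k_j$. This is then a one-dimensional submodule
$\C\rho_0$. If $\Tr(\theta\rho_0)$ were zero, so would be
$\Tr(h\theta\rho_0)$ for every function $h$ on $\Gamma$. This would force
$\theta\rho_0=0$, which is impossible since $\theta$ is a generator. So the
radical is complementary to the hyperplane~\eqref{hyper}. We conclude that
\emph{$\lambda_j$ is non-degenerate whenever the zero scheme of $k_j$ on
$\Gamma$ is a single reduced point.}

\subsection{The Rank of the Yukawa Matrices}

Since $K_\Gamma(-2)$ is invertible on $\Gamma$, eq.~\eqref{dualres}
identifies $\Gamma$ with the subscheme
\begin{equation}
F_1=F_1'=F_2=F_2'=0,\qquad\epsilon_2F_0=\epsilon_1F_0'
\label{five}
\end{equation}
of $\PP^2_w\times\PP^3_k$. The sections $k_j$ are the coordinates on $\PP^3$.

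\subsubsection{The First Doublet}

For $k_1=0$, the equations are
\begin{equation}
\begin{gathered}
(k_4+\omega k_2)w_1=0,\qquad(\alpha k_4-k_2)w_1+k_3w_0=0,\\
(k_4+\omega^2k_2)w_2=0,\qquad(\alpha k_4-\omega k_2)w_2+k_3w_1=0,\\
\big[(\epsilon_2-\alpha\epsilon_1)k_4+(\epsilon_2+\omega^2\epsilon_1)k_2\big]w_0
=\epsilon_1k_3w_2 .
\end{gathered}
\end{equation}
In each of the first two rows, the two linear forms in $k_2,k_4$ are
independent, because $\alpha\neq-\omega^2$. If $w_1\neq0$, these rows force
$k=0$, both for $w_2\ne0$ and for $w_2=0$. If $w_1=0$ and $w_2\neq0$, they
give $k_2=k_4=w_0=0$, and the last equation requires $\epsilon_1=0$. For
$\epsilon_1\neq0$ the only solution is therefore
\begin{equation}
w=[1:0:0],\qquad k_3=0,\qquad
[k_2:k_4]=[\alpha\epsilon_1-\epsilon_2:\epsilon_2+\omega^2\epsilon_1].
\end{equation}
Linearize about this point. The second row gives $dw_2=0$, and the last
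equation fixes $[k_2:k_4]$. The first row gives $dw_1=dk_3=0$ provided that
$k_4+\omega k_2\neq0$. So the point is reduced if
$(1-\omega)\epsilon_2+\omega(\omega+\alpha)\epsilon_1\ne0$.

\subsubsection{The Second Doublet}

For $k_2=0$, replace $F_n'$ by $F_n'-\alpha F_n$. The equations become
\begin{equation}
\begin{gathered}
k_4w_1+k_1w_0=0,\qquad\big(k_3-(1+\alpha)k_1\big)w_0=0,\\
k_4w_2+\omega k_1w_1=0,\qquad\big(k_3-\omega(1+\alpha)k_1\big)w_1=0,\\
(\epsilon_2-\alpha\epsilon_1)k_4w_0
=\big[\epsilon_1k_3-\omega^2(\epsilon_1+\epsilon_2)k_1\big]w_2 .
\end{gathered}
\end{equation}
Since $\alpha\ne-1$, the condition $w_1\neq0$ again forces $k=0$, both for
$w_0\ne0$ and for $w_0=0$. If $w_1=0$ and $w_0\neq0$, then $k_1=k_3=w_2=0$,
and the last equation requires $\epsilon_2=\alpha\epsilon_1$. For
$\epsilon_2\ne\alpha\epsilon_1$ the only solution is
\begin{equation}
w=[0:0:1],\qquad k_4=0,\qquad
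[k_1:k_3]=[\epsilon_1:\omega^2(\epsilon_1+\epsilon_2)].
\end{equation}
On linearizing, the first row gives $dw_0=0$ and the last equation fixes
$[k_1:k_3]$. The second row gives $dw_1=dk_4=0$ provided that
$\omega\epsilon_2+(\omega-1-\alpha)\epsilon_1\neq0$.

\subsubsection{Yukawa Couplings}

The four conditions are summarized by the non-vanishing of the quartic
\begin{equation}
\Delta(\epsilon)=\epsilon_1\,(\epsilon_2-\alpha\epsilon_1)\,
\big[(1-\omega)\epsilon_2+\omega(\omega+\alpha)\epsilon_1\big]\,
\big[\omega\epsilon_2+(\omega-1-\alpha)\epsilon_1\big].
\label{Delta}
\end{equation}
If $\Delta(\epsilon)\neq0$, both forms~\eqref{functionals} are non-degenerate
on $H^1(Y,V)=RG^{\oplus3}$. Each form transforms by a character of $G$. It
therefore pairs every three-dimensional isotypic subspace perfectly with the
one of complementary character. The Yukawa matrices selected by the Wilson
line are among these $3\times3$ blocks. We conclude that \emph{the matrices
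$\lambda_u,\lambda_d,\lambda_\nu,\lambda_e$ of the first Higgs pair all have
rank three, except for at most four values of $[\epsilon_1:\epsilon_2]$.}

The rank two texture of~\cite{ABO} omits the coupling between two classes
lifted from $H^1(V_2)$. That coupling vanishes for $V_1\oplus V_2$, but
eq.~\eqref{product} shows that it receives a contribution linear in
$\epsilon$. The general fact that extension moduli can restore couplings
forbidden on a split locus is discussed in~\cite{AGO}.

\section{Higgs $\mu$-Terms and the Stable Vacua}

\subsection{The Vector Bundle Moduli}

Fix $\epsilon$ with $\Delta(\epsilon)\neq0$. We first count the deformations
of $V$. By~\eqref{W1new}, the equivariant index of $\End W_1$ is
$-\psi-\psi^{-1}-\psi^{-1}H^0(W_1|_Z)$. It has no invariant part, since $g$
acts on $W_1|_p$ with eigenvalues $\omega,\omega^2$. By~\eqref{res}, the
invariant part of the index of $\End W_2$ is
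\begin{equation}
\dim(\End U)^G+\dim(\End R)^G
-\dim\Hom\big(R,U\otimes H^0(\cO(1))\big)^G=4+4-8=0 .
\end{equation}
An invariant endomorphism of $W_1$ acts on $s$ by a scalar. After subtracting
this scalar, it factors through a map $\psi^{-1}I_Z\to W_1$. Such a map
vanishes, because $W_1$ has no section of character $\psi^{-1}$. Since $W_2$
is simple, there are no maps between $V_1$ and $V_2$, and~\eqref{ext} is
non-split, we get $h^0(Y,\End V)^G=1$. Together with~\eqref{offdiag}
and~\eqref{koszul}, this gives
\begin{equation}
h^1(\Xt,\End V)^G=h^1(Y,\End V)^G=1+2+6=9 .
\end{equation}
There are thus nine bundle moduli, rather than the thirteen reported
in~\cite{ABO}.

Since $H^2(Y,\End V)=0$, the moduli are unobstructed. They give a Kuranishi
family $V_t$ of equivariant bundles on $Y$ with trivial determinant. The
parameter $t$ runs over a small ball $T\subset\C^9$, and $V_0=V$.

We will use the following standard consequence of Grauert's
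theorem~\cite{BS}. Near $t=0$, the cohomology of a family of bundles is
computed by a complex of trivial bundles on the parameter space. Its terms
are the cohomology groups at $t=0$, and its differentials are holomorphic and
vanish at $t=0$. The complex can be chosen equivariant, and a map of families
induces a map of complexes. In particular, every vanishing statement
in~\eqref{table} persists for small $t$, character by character. So each
$V_t$ has three families, no anti-families and no color triplets.

\subsection{Higgs $\mu$-Terms}

Two Higgs pairs have a $2\times2$ mass matrix. We now show that two equations
on $t$ suffice to make it vanish.

By~\eqref{table}, the $\psi$ component of the cohomology of
$V_t^*\otimes\cL$ is computed by a single function $m(t):\C\to\C$. On
\begin{equation}
D=\{t\in T:\ m(t)=0\}
\end{equation}
there is a holomorphically varying section $s_t\in H^0(Y,V_t^*\otimes\cL)$.
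It deforms the second map in~\eqref{unstable}. Wedging with it gives a map of
families
\begin{equation}
s_t\wedge{}:\ V_t^*\otimes\cL^{-1}\longrightarrow\wedge^2V_t^*\cong\wedge^2V_t .
\end{equation}
At $t=0$, the induced map on $H^1$ is $\eta\mapsto s\otimes\eta$, from
$H^1(W_2)$ to $H^0(W_1)\otimes H^1(W_2)$. This is an isomorphism. The
corresponding map of complexes is therefore invertible in degree one for
small $t\in D$. The complex for $V_t^*\otimes\cL^{-1}$ is concentrated in
degree one. It follows that the differential of the complex for
$\wedge^2V_t$ vanishes on $D$. Hence $H^1(Y,\wedge^2V_t)$ and
$H^2(Y,\wedge^2V_t)$ form vector bundles over $D$, with the characters given
in~\eqref{table}.

The number $\mu$ of Section~2.5 now becomes a holomorphic function $\mu(t)$
on $D$, with $\mu(0)=0$. Let $M$ be an irreducible component through the
origin of
\begin{equation}
\{t\in T:\ m(t)=\mu(t)=0\}.
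\end{equation}
Then $\dim M\geq7$. By~\eqref{koszul}, every $V_t$ with $t\in M$ has exactly
two Higgs pairs, and only the first pair fails to extend to $Y$. The product
$H^1(Y,V_t)\otimes H^1(Y,V_t)\to H^2(Y,\wedge^2V_t)$ varies continuously on
$D$. After shrinking $T$, the four Yukawa matrices therefore have rank three
throughout $M$.

\subsection{Slope-Stability}

A bundle $V_t/G$ on $X$ is stable if, for $k=1,2,3$, no equivariant line
bundle $N$ of non-negative degree has a non-zero equivariant map to
$\wedge^kV_t$ on $\Xt$. Following the method of~\cite{GLS,BHOstab}, we first
list the line bundles which can do so at $t=0$.

\subsubsection{The Destabilizing Line Bundles}

We take two facts from~\cite{BHOstab}. An equivariant line bundle has class
$n_1\tau_1+n_2\tau_2+n_3\varphi$ with integers $n_i$ and
$n_1+n_2\equiv0\bmod3$. The intersection ring is determined by
$\varphi^2=0$, $\tau_i\varphi=3\tau_i^2$ and
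$\tau_1^2\tau_2=\tau_1\tau_2^2=3$. For the K\"ahler class
$J=r_1\tau_1+r_2\tau_2+r_3\varphi$, with $r_i>0$, the degree is
\begin{equation}
\begin{gathered}
\deg(n_1,n_2,n_3)=d_1n_1+d_2n_2+d_3(n_1+n_2+3n_3),\\
d_1=3r_2(r_2+6r_3),\qquad d_2=3r_1(r_1+6r_3),\qquad d_3=6r_1r_2 .
\end{gathered}
\end{equation}
In particular $\deg\cL=d_2-d_1$. We work in the open cone
\begin{equation}
0<2(d_2-d_1)<3d_3,\qquad d_1>2d_3 .
\label{cone}
\end{equation}
It contains $J=3\tau_1+2\tau_2+2\varphi$, for which
$(d_1,d_2,d_3)=(84,135,36)$.

The classes $\tau_i$ are nef. Intersecting with $\tau_2^2$, $\tau_1^2$ and
$\tau_1\tau_2$ shows that an effective class has $n_1\ge0$, $n_2\ge0$ and
$n_1+n_2+3n_3\ge0$. A non-zero effective divisor in an equivariant class is
therefore of one of two kinds. Either it is a union of $n_3\ge1$ fibers over
$\PP^1$ and has degree $3n_3d_3$, or it has $n_1+n_2\geq3$ and degree at
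least $3d_1>6d_3$. This has two consequences.
\begin{itemize}
\item If $N\to\cL^j$ is non-zero, then either $N\cong\cL^j$ or
$\deg N\le j\deg\cL-3d_3$.
\item If $N\to\cL^j\otimes W_2$ is non-zero, then $\deg N\le j\deg\cL-3d_3$.
\end{itemize}
To see the second, take $j=0$ and use~\eqref{W2}. Either $N$ maps to
$\cO(-\varphi)$, which has degree $-3d_3$, or $\varphi-c_1(N)$ is an
effective divisor containing the curves over the three $g_2$-fixed points.
These curves lie in three different fibers, so the divisor has degree greater
than $6d_3$.

By~\eqref{ext} and~\eqref{W1new}, the bundles $\wedge^kV$ have filtrations
whose quotients are subsheaves of
\begin{equation}
\begin{aligned}
k=1:&\quad\cL,\ \ \cL^{-1}\otimes W_2,\\
k=2:&\quad\cL^2,\ \ W_2,\ \ \cL^{-2},\\
k=3:&\quad\cL^{-1},\ \ \cL\otimes W_2 .
\end{aligned}
\end{equation}
In the cone~\eqref{cone}, the only possible maps from line bundles of
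non-negative degree are thus $\cL\to V$ and $\cL^2\to\wedge^2V$. Each is
unique up to scale.

\subsubsection{Removing the Two Maps}

Let $\Sigma\subset T$ be the locus where
$H^0(\Xt,\cL^{-1}\otimes V_t)\neq0$. This group can be computed on $Y$, since
$H^3$ and $H^4$ of $V_t^*\otimes\cL$ vanish there. At $t=0$ it is spanned by
$s$. So $\Sigma$ is the zero set of a holomorphic map from $T$ to
$H^1(Y,\cL^{-1}\otimes V)$. The derivative of this map at the origin is
composition with $s$. It is the restriction to invariant classes of
\begin{equation}
H^1(Y,\End V)\to H^1(Y,V_1^*\otimes V)\to
\psi^{-1}H^1(Y,\cL^{-1}\otimes V).
\end{equation}
The first arrow is onto, because $H^2(Y,V_2^*\otimes V)=0$. Apart from the
twist by $\psi^{-1}$, the second is the middle arrow in a map of short exact
sequences
\begin{equation}
\begin{array}{ccccc}
H^1(W_1\otimes W_1)&\hookrightarrow&H^1(V_1^*\otimes V)&\twoheadrightarrow&
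H^0(W_1(2))\otimes H^1(W_2(-2))\\
\downarrow&&\downarrow&&\downarrow\\
H^1(W_1)&\hookrightarrow&H^1(\cL^{-1}\otimes V)&\twoheadrightarrow&
H^0(\cO(2))\otimes H^1(W_2(-2)).
\end{array}
\end{equation}
The left arrow factors through $H^1(I_Z\otimes W_1)$. Both factors are onto,
since $H^2(W_1)=0$ and $Z$ is finite. As $\psi^{-1}H^1(W_1)$ has one
invariant, this arrow has rank one on invariants. The image of the right
arrow is $H^0(I_Z(2))\otimes H^1(W_2(-2))=RG^{\oplus2}$, so it has rank two
on invariants. The derivative therefore has rank at least three, and near the
origin
\begin{equation}
\dim\Sigma\le6<\dim M .
\label{dims}
\end{equation}

The map from $\cL^2$ disappears as well. For $t\in D$, contraction with $s_t$
gives
\begin{equation}
H^0(\Xt,\cL^{-2}\otimes\wedge^2V_t)\to H^0(\Xt,\cL^{-1}\otimes V_t).
\end{equation}
At $t=0$ this sends the inclusion of $\wedge^2V_1$ to $s$, and is an
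isomorphism. The associated map of complexes is then invertible in degree
zero for small $t$, so the map above is injective. Its source therefore
vanishes on $M\setminus\Sigma$.

Consider, finally, any other pair $(N,k)$ with $\deg N\geq0$ somewhere in the
cone~\eqref{cone}. The set of $t$ for which $N$ maps non-trivially to
$\wedge^kV_t$ is a closed analytic subset which misses the origin. It meets
$M$ in a proper analytic subset. There are countably many such pairs.
By~\eqref{dims} and Baire's theorem, a dense set of points of $M$ avoids
$\Sigma$ and all of these subsets. The corresponding bundles are stable
throughout the cone.

To conclude, \emph{a very general member of the family $M$, which has
dimension at least seven, is slope-stable in the cone~\eqref{cone}. It has
three families, two Higgs pairs, no exotic matter and four Yukawa matrices of
rank three.} From now on $V_t$ denotes such a bundle.

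\section{The Superpotential to All Orders}

Let $\mathfrak g$ be the adjoint $E_8$ bundle defined by $V_t$ and the Wilson
line. It is an equivariant bundle of Lie algebras on all of $Y$. Every form
in this section is $G$-invariant. We write $H^i_Y$ and $H^i_X$ for the
invariant cohomology of $\mathfrak g$ on $Y$ and on $\Xt$. By Sections~2
and~4, $H^3_Y=0$, while $H^2_Y$ consists of one pair of doublets. Since
$\mu(t)=0$, eq.~\eqref{koszul} shows that
\begin{equation}
H^1_Y\to H^1_X\quad\text{and}\quad H^2_Y\to H^2_X\quad\text{are injective.}
\label{inj}
\end{equation}
This is the only property of the bundle that we will use. The argument
applies to any smooth anticanonical threefold whose gauge bundle extends to
the ambient fourfold and satisfies~\eqref{inj}. For $H^2_Y=0$ it reduces to
the situation of~\cite{Gray}. The underlying idea, that an anticanonical
divisor behaves as a boundary, is explained in~\cite{Thomas}. It also appears
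in derived geometry as a Lagrangian structure on the restriction
map~\cite{Calaque,JS}.

\subsection{Integrating Out the Kaluza-Klein Modes}

For a $\mathfrak g$-valued $(0,1)$-form $A$, let $F(A)=\db A+\frac12[A,A]$.
We take as physical input that the perturbative superpotential of the gauge
sector is~\cite{Witten,Gray}
\begin{equation}
\CS(A)=\int_{\Xt}\Omega\wedge
\Big(\frac12\langle A,\db A\rangle+\frac16\langle A,[A,A]\rangle\Big).
\end{equation}
Let $h$ be the composition of $\db^\dagger$ with the Green's operator, and
let $\Phi\in H^1_X$ be harmonic. In the gauge $\db^\dagger A=0$, the
equations of the massive modes are $hF(A)=0$. They have a unique solution
$A_\Phi$ as a formal power series in $\Phi$. The superpotential of the zero
modes is
\begin{equation}
W(\Phi)=\CS(A_\Phi),\qquad A_\Phi=\Phi-\tfrac12h[A_\Phi,A_\Phi].
\label{Weff}
\end{equation}
This is the sum of all tree graphs with Kaluza-Klein propagators, including
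those considered in~\cite{ABO}. It begins at cubic order. Since $\CS$ is
stationary in the massive directions, for harmonic $v$ we have
\begin{equation}
\partial_vW(\Phi)=\int_{\Xt}\Omega\wedge\langle v,F(A_\Phi)\rangle .
\label{grad}
\end{equation}

\subsection{Deformations on the Fourfold}

Make the same construction on $Y$, using any invariant metrics. For harmonic
$q\in H^1_Y$, define the formal series
\begin{equation}
A(q)=q-\tfrac12h[A(q),A(q)],
\end{equation}
and let $\kappa(q)\in H^2_Y$ be the harmonic part of $F=F(A(q))$. Let
$\fm\subset\C[[q]]$ be the maximal ideal, and let $\fI\subset\fm^2$ be the
ideal generated by the components $\kappa_a$. We say that a form-valued
series lies in an ideal if it is a combination of the generators with
form-valued coefficients.

By construction $F$ has no exact part. The Hodge decomposition and the
Bianchi identity give $F=\kappa+h\db F=\kappa-h[A(q),F]$. Iterating this
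equation, we obtain
\begin{equation}
F\equiv\kappa\pmod{\fm\fI}.
\label{Fkappa}
\end{equation}
Let $\Theta$ be the meromorphic four-form on $Y$ with a simple pole along
$\Xt$ and residue $\Omega$. The $\db$ of the Chern-Simons form is
$\frac12\langle F,F\rangle$. Stokes' theorem outside a shrinking tube around
$\Xt$ then gives, as in~\cite{Thomas},
\begin{equation}
\CS\big(A(q)|_{\Xt}\big)=\text{const}\cdot\int_Y\Theta\wedge\langle F,F\rangle
\ \in\ \fI^2 .
\label{residue}
\end{equation}

\subsection{The Selection Rule}

We now compare $A(q)|_{\Xt}$ with the solution in~\eqref{Weff}. A gauge
transformation, constructed order by order in $q$, takes $A(q)|_{\Xt}$ to a
form $A'$ with $\db^\dagger A'=0$. It leaves $\CS$ unchanged, and it changes
$F$ only by terms in $\fm\fI$. Let $\Phi(q)$ be the harmonic part of $A'$.
The linear term of $\Phi(q)$ is the injection $H^1_Y\to H^1_X$.

The Hodge decomposition reads $A'=\Phi(q)-\frac12h[A',A']+hF(A')$. So the
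difference $b=A'-A_{\Phi(q)}$ obeys
\begin{equation}
b=hF(A')-\tfrac12h\big[A'+A_{\Phi(q)},\,b\big].
\end{equation}
Since $F(A')\in\fI$, iteration gives $b\in\fI$. Now expand $\CS(A'-b)$ in
$b$. The constant term lies in $\fI^2$ by~\eqref{residue}. The linear term is
the pairing of $b$ with $F(A')$, and the other terms are at least quadratic
in $b$. Hence
\begin{equation}
W(\Phi(q))\in\fI^2 .
\label{WI2}
\end{equation}
Furthermore, $F(A_{\Phi(q)})\equiv\kappa|_{\Xt}-\db b$ modulo $\fm\fI$. The
exact term drops out of~\eqref{grad}, which leaves
\begin{equation}
\partial_vW(\Phi(q))\equiv\int_{\Xt}\Omega\wedge
\langle v,\kappa(q)|_{\Xt}\rangle\pmod{\fm\fI}.
\end{equation}
By Serre duality and the second injection in~\eqref{inj}, we can choose
$v_a\in H^1_X$ such that $E_a=\partial_{v_a}W(\Phi(q))$ is congruent to
$\kappa_a$ modulo $\fm\fI$. By Nakayama's lemma, the $E_a$ generate $\fI$.
Equation~\eqref{WI2} then says that $W(\Phi(q))=C^{ab}(q)E_aE_b$ for some
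series $C^{ab}$.

This remainder is removed by the argument of Tougeron's implicit function
theorem~\cite{Tougeron}. Taylor expansion gives
\begin{equation}
W\big(\Phi(q)+\zeta^av_a\big)=C^{ab}E_aE_b+E_a\zeta^a
+S_{ab}(q,\zeta)\,\zeta^a\zeta^b ,
\end{equation}
where $S_{ab}(0,0)=0$ because $W$ has no quadratic term. Put
$\zeta^a=\Lambda^{ab}E_b$. The right side vanishes if
\begin{equation}
\Lambda^{ab}=-C^{ab}-S_{cd}(q,\Lambda E)\,\Lambda^{ca}\Lambda^{db}.
\end{equation}
This equation determines $\Lambda$ order by order in $q$. The resulting
$\zeta^a$ lie in $\fm^2$. Thus $\widehat\Phi(q)=\Phi(q)+\zeta^a(q)v_a$ has
the same linear term as $\Phi(q)$, and
\begin{equation}
W\big(\widehat\Phi(q)\big)=0 .
\end{equation}
All choices can be made covariant under the unbroken compact gauge group by
averaging.

Let $p$ run over an invariant complement of $H^1_Y$ in $H^1_X$. Then
$(q,p)\mapsto\widehat\Phi(q)+p$ is a gauge covariant formal change of
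holomorphic coordinates, after which $W$ vanishes at $p=0$. In our vacua $q$
consists of the quarks, the leptons, the second Higgs pair and all bundle
moduli, while $p=(H_1,\bar H_1)$. We conclude that \emph{every term of the
perturbative superpotential contains $H_1$ or $\bar H_1$.} This is
eq.~\eqref{main}.

\section{Flavor-Changing Neutral Currents}

\subsection{Yukawa Alignment}

In the coordinates just constructed, the terms of $W$ which are bilinear in
matter and linear in Higgs fields are
\begin{equation}
\lambda_{u,ij}(\phi)\,Q_iH_1u_j+\lambda_{d,ij}(\phi)\,Q_i\bar H_1d_j
+\lambda_{\nu,ij}(\phi)\,L_iH_1\nu_j+\lambda_{e,ij}(\phi)\,L_i\bar H_1e_j .
\label{Wyuk}
\end{equation}
Here $\phi$ stands for all the bundle moduli, including those normal to $M$.
Each matrix $\lambda(0)$ is invertible. For every $n\geq0$, the operators
\begin{equation}
\phi^nQH_2u,\qquad\phi^nQ\bar H_2d,\qquad\phi^nLH_2\nu,\qquad
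\phi^nL\bar H_2e
\label{absent}
\end{equation}
are absent. The same rule excludes $\phi^nH_2\bar H_2$, as well as the proton
decay operators $\phi^nQQQL$ and $\phi^nuude$, which $U(1)_{B-L}$ allows.

The K\"ahler metric will in general mix the two Higgs pairs. In terms of
canonically normalized doublets $\mathcal H_k$, we have
$H_1=Z_1\mathcal H_1+Z_2\mathcal H_2$ for some flavor independent numbers
$Z_k$. Let $\hat\lambda_u$ be the matrix $\lambda_u$ written for canonically
normalized quarks. The two physical Yukawa matrices are then
\begin{equation}
\lambda_u^{(1)}=Z_1\hat\lambda_u,\qquad\lambda_u^{(2)}=Z_2\hat\lambda_u ,
\end{equation}
and the mass matrix is $\langle H_1\rangle\hat\lambda_u$. All three are
diagonal in the same basis. The same holds in the other three sectors. This
is the mechanism of~\cite{GW}, written in the aligned form of~\cite{PT}. We
conclude that \emph{the renormalizable couplings of the neutral Higgs bosons
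which follow from the perturbative superpotential are flavor diagonal, for
any K\"ahler metric and any neutral Higgs expectation values.} Their
tree-level contribution to $K^0$, $B^0$ and $D^0$ mixing is zero, whatever
the Higgs masses.

\subsection{Phenomenology}

We close with the effects that lie outside this statement. The estimate in
this paragraph is power counting, and is not part of the proofs above. The
K\"ahler potential may contain operators such as $\bar H_k^\dagger Qu/M_c$,
and the change of coordinates in Section~5 contributes to them. Such
operators are also allowed in the MSSM. Once $\mu$-terms and soft terms of
size $m$ are present, they give non-aligned Yukawa couplings of order
$m/M_c$. With the values $m\approx10^2$~GeV and $M_c\approx10^{16}$~GeV used
in~\cite{ABO}, this is $10^{-14}$, in place of
$\sqrt{m/M_c}\approx10^{-7}$. Meson mass splittings are quadratic in the
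coupling. The ceiling on the tree-level Higgs contribution estimated
in~\cite{ABO} therefore drops by about fourteen orders of magnitude.

Low energy loops, flavor violation in the soft terms and non-perturbative
corrections to $W$ are not constrained by our argument. Nor have we computed
the K\"ahler metric, which is needed for the physical fermion masses, or
shown that the moduli are stabilized on $M$. Finally, anomaly cancellation
requires a hidden sector, which we have not constructed. Our bundles have
$c_2=\tau_1^2+4\tau_2^2+4\tau_1\tau_2$, as does the minimal model. The
Bogomolov condition for an $SU(n)$ hidden bundle without five-branes is
therefore the inequality $4r_1+7r_2-12r_3>0$ of~\cite{BHOstab}. It is
satisfied by the K\"ahler class $J=3\tau_1+2\tau_2+2\varphi$, which lies in
the stability cone~\eqref{cone}.

\end{document}
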